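\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HH}{{\rm (H)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title[A short construction of the fundamental solution]{A short construction of the fundamental solution for critical and super-critical non-symmetric L\'evy-type operators}
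\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Szczypkowski's theorem that the equation $\partial_t=\LL^{\kappa}$, where
$$
\LL^{\kappa}f(x)=\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\langle z,\nabla f(x)\rangle\big)\kappa(x,z)J(z)\,dz\,,
$$
has exactly one classical fundamental solution. The upper, gradient and H\"older estimates follow along the way. We obtain the regularity of Levi's series by translating the variables of integration up to the longest time step, and then interpolating. One argument covers the critical and the super-critical case, under a weaker assumption on the exponents.
\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of a non-local operator with H\"older continuous coefficients is usually built by the parametrix method of Levi \cite{Levi}, \cite{Friedman}. It is fairly easy to sum the parametrix series. Most of the work goes into showing that the sum is regular enough to solve the equation pointwise. This is especially so for
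\begin{equation}\label{e:L}
\LL^{\kappa}f(x):=\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\langle z,\nabla f(x)\rangle\big)\kappa(x,z)J(z)\,dz
\end{equation}
when the jumps are non-symmetric and the order is at most one, because the formula contains a gradient which the order of the operator does not control. That case was settled by Szczypkowski \cite{S}. Our purpose is to give a simpler proof.

The setting is that of \cite{S}. We fix $d\in\mathbb{N}$ and a non-increasing $\nu\colon[0,\infty)\to[0,\infty]$ such that $0<\int_{\Rd}(1\land|z|^2)\nu(|z|)dz<\infty$. For $r>0$ put
$$
h(r):=\int_{\Rd}\Big(1\land\frac{|z|^2}{r^2}\Big)\nu(|z|)dz\,,\qquad
K(r):=r^{-2}\int_{|z|<r}|z|^2\nu(|z|)dz\,.
$$
The functions $J$ and $\kappa$ are Borel. With finite constants $c_J,C_h\geq1$, $\kappa_0>0$, $\kappa_1,\ldots,\kappa_4\geq0$, $\beta\in(0,1)$ and $\alpha_h\in(0,2]$, we require for all $x,y,z\in\Rd$ and $r,\lambda\in(0,1]$ that
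\begin{gather}
c_J^{-1}\nu(|z|)\leq J(z)\leq c_J\,\nu(|z|)\,,\label{a:J}\\
\kappa_0\leq\kappa(x,z)\leq\kappa_1\,,\qquad|\kappa(x,z)-\kappa(y,z)|\leq\kappa_2|x-y|^{\beta}\,,\label{a:kappa}\\
h(r)\leq C_h\lambda^{\alpha_h}h(\lambda r)\,,\label{a:scaling}\\
\Big|\int_{r\leq|z|<1}z\,\kappa(x,z)J(z)dz\Big|\leq\kappa_3\,rh(r)\,,\label{a:drift}\\
\Big|\int_{r\leq|z|<1}z\,[\kappa(x,z)-\kappa(y,z)]J(z)dz\Big|\leq\kappa_4|x-y|^{\beta}\,rh(r)\,.\label{a:driftH}
\end{gather}
We work under one hypothesis:
\begin{center}
\HH:\qquad\eqref{a:J}--\eqref{a:driftH} hold and $\alpha_h+\beta>1$.
\end{center}
In \cite{S} the conditions \eqref{a:J}--\eqref{a:driftH} are supplemented in one of two ways. The set (Q1) adds $\alpha_h=1$. The set (Q2) adds $1-\alpha_h<\beta\land\alpha_h$ and an inequality reverse to \eqref{a:scaling} with an exponent $\beta_h\in[\alpha_h,1)$. Each of them implies \HH. On the other hand, \HH{} needs no reverse inequality and allows $\alpha_h\leq1/2$.

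The proof in \cite{S} follows a scheme developed by Chen and Zhang \cite{CZ16}, Kim, Song and Vondra\v{c}ek \cite{KSV}, and Grzywny and Szczypkowski \cite{GS19}. H\"older estimates are carried through the series by convolution inequalities for a two-parameter family of majorants. The gradient, the absolute convergence of \eqref{e:L} and the value of \eqref{e:L} are then treated one after another, each with its own cancellation estimate for the frozen kernels. We replace this part of the scheme by two observations.
\begin{enumerate}
\item[1.] The error kernel $q_0(t,x,y)$ is H\"older continuous under the \emph{simultaneous} shift of $x$ and $y$, and such a shift does not move its majorant. In an iterated integral we therefore shift all the points that precede the longest time step. Only one factor is then shifted in a single variable, and its time is not small. So one majorant serves for the series and for its increments (Theorem~\ref{t:q}).
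\item[2.] The same substitution bounds the increments of the integrand in Levi's formula and of its derivatives. Taylor's formula turns these into improved bounds on the derivatives themselves. A single lemma about functions on $\Rd$ then gives the gradient, the absolute convergence and the value of \eqref{e:L} together (Lemma~\ref{l:key}).
\end{enumerate}
In this way the cancellation lemmas, the logarithmic corrections and the division into cases all disappear. We quote no result on heat kernels, not even for constant coefficients.

The remaining ingredients are known. The kernel is the one constructed in \cite{S}, and uniqueness is deduced from a maximum principle as in \cite{CZ16}, \cite{GS19}. The first estimate of Proposition~\ref{p:levy} is due to Grzywny and Szczypkowski \cite{GS21}. We reprove it by the usual separation of small and large jumps, as in Kaleta and Sztonyk \cite{KS}. The second one has counterparts in \cite{CZ16}, \cite{GS19}, \cite{S}. Lemma~\ref{l:conv} is an $n$-fold form of the 3P inequality, cf.\ \cite{BJ}, \cite{GS19}, and the interpolation in Lemma~\ref{l:key} is the classical argument behind Landau's inequality.

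Among later works, Knopova, Kulik and Schilling \cite{KKS} treat general stable-like operators, and Minecki and Szczypkowski \cite{MS} admit more general drifts than \eqref{a:drift}--\eqref{a:driftH}. Their main results concern Feller semigroups and weak fundamental solutions. Further regularity of the classical solution is proved in \cite{S23}, where the gradient still requires $\alpha_h>1/2$. For $J(z)=|z|^{-d-\alpha}$, the condition $\alpha+\beta>1$ for a gradient estimate appears in the preprint version of \cite{CZ18}. Liu, Song and Xie \cite{LSX} obtain such an estimate without assuming $\alpha>1/2$, under symmetry conditions on $\kappa$.

\section{Main results}

We interpret \eqref{e:L} as in \cite{S}.

\begin{defn}
The \emph{strong operator} $\LL^{\kappa}f$ is defined if at every point $\nabla f$ exists and the integral \eqref{e:L} is absolutely convergent. Restricting the integral to $|z|>\varepsilon$ gives $\LL^{\kappa,\varepsilon}f$. If the latter is defined for all $\varepsilon\in(0,1]$ and has a pointwise limit as $\varepsilon\to0^+$, the limit is the \emph{weak operator} $\LL^{\kappa,0^+}f$.
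\end{defn}

Under (Q1) or (Q2) the following is \cite[Theorem~2.1]{S}.

\begin{theorem}\label{t:main}
Suppose that \HH{} holds and $T>0$. Exactly one function $p^{\kappa}$ on $(0,T]\times\Rd\times\Rd$ has the following four properties.
\begin{itemize}
\item[(i)] $\partial_tp^{\kappa}(t,x,y)=\LL_x^{\kappa,0^+}p^{\kappa}(t,x,y)$ whenever $t\in(0,T]$ and $x\neq y$.
\item[(ii)] $p^{\kappa}$ is jointly continuous, and each $f\in C_c^{\infty}(\Rd)$ satisfies
$$\lim_{t\to0^+}\sup_{x\in\Rd}\Big|\int_{\Rd}p^{\kappa}(t,x,y)f(y)\,dy-f(x)\Big|=0\,.$$
\item[(iii)] Given $t_0\in(0,T)$, one can find $c>0$ and $f_0\in L^1(\Rd)$ with
$$|p^{\kappa}(t,x,y)|\leq cf_0(x-y)\,,\qquad|\LL_x^{\kappa,\varepsilon}p^{\kappa}(t,x,y)|\leq c$$
for all $t\in(t_0,T]$, $x,y\in\Rd$ and $\varepsilon\in(0,1]$.
\item[(iv)] For each $t\in(0,T]$ the gradient $\nabla_xp^{\kappa}(t,x,y)$ is bounded on $\Rd\times\Rd$.
\end{itemize}
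\end{theorem}

The construction does not involve $T$, so $p^{\kappa}$ is defined for all $t>0$. With little extra work we also recover all of \cite[Theorem~2.2]{S}. Let
$$
r_t:=h^{-1}(1/t)\,,\qquad\Upsilon_t(x):=r_t^{-d}\land\frac{tK(|x|)}{|x|^d}\,.
$$

\begin{theorem}\label{t:prop}
Suppose that \HH{} holds.
\begin{itemize}
\item[(a)] For $s,t>0$ and $x,y\in\Rd$ we have $p^{\kappa}(t,x,y)\geq0$ and
$$\int_{\Rd}p^{\kappa}(t,x,z)\,dz=1\,,\qquad\int_{\Rd}p^{\kappa}(t,x,z)p^{\kappa}(s,z,y)\,dz=p^{\kappa}(t+s,x,y)\,.$$
\item[(b)] On the whole of $(0,\infty)\times\Rd\times\Rd$ the strong operator $\LL^{\kappa}_xp^{\kappa}$ is defined, jointly continuous and equal to $\partial_tp^{\kappa}$.
\item[(c)] For $0<t\leq T$ and $x,y\in\Rd$,
$$p^{\kappa}(t,x,y)+r_t|\nabla_xp^{\kappa}(t,x,y)|+t|\LL_x^{\kappa}p^{\kappa}(t,x,y)|\leq c\,\Upsilon_t(y-x)\,.$$
\item[(d)] For $0<t\leq T$ and $x,y,v\in\Rd$,
\begin{align*}
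|p^{\kappa}(t,x+v,y)-p^{\kappa}(t,x,y)|&\leq c\,(|v|^{\theta}\land1)\,r_t^{-\theta}\big(\Upsilon_t(y-x)+\Upsilon_t(y-x-v)\big),\\
|p^{\kappa}(t,x,y+v)-p^{\kappa}(t,x,y)|&\leq c\,(|v|^{\theta}\land1)\,r_t^{-\theta}\big(\Upsilon_t(y-x)+\Upsilon_t(y+v-x)\big),
\end{align*}
where $\theta\in[0,1]$ in the first line and $\theta\in[0,\beta)$ in the second.
\end{itemize}
The constants depend only on $d,c_J,\kappa_0,\ldots,\kappa_4,\beta,\alpha_h,C_h,h,T$ and, in {\rm(d)}, on $\theta$.
\end{theorem}

\begin{remark}
The paper \cite{S} goes on to study the semigroup on $C_0$ and $L^p$, and lower bounds (Theorems~2.3 and~2.4 there). We do not revisit these separate results.
\end{remark}

Sections~\ref{s:levy} and~\ref{s:frozen} deal with constant and frozen coefficients. The kernel is built in Section~\ref{s:levi}, and the theorems are deduced in Section~\ref{s:proofs}. Section~\ref{s:app} contains three elementary lemmas on $h$ and $K$. It uses only the notation and may be read first. \textbf{From now on \HH{} is assumed.}

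\section{Notation}

Fix $T>0$ and let $R:=r_T\vee1$. Unless stated otherwise, times belong to $(0,T]$. By \HH{} we can choose $\alpha\in(1-\beta,1)$ with $\alpha\leq\alpha_h$, and then $\gamma\in(1-\alpha,\beta)$. We set
$$
\eta:=\tfrac14\min\{\beta-\gamma,\ \alpha+\gamma-1\}\,,\qquad\text{so that}\quad0<4\eta<\gamma<1\,.
$$
The letter $c$ stands for positive constants that depend only on $d,c_J,\kappa_0,\ldots,\kappa_4,\beta,\alpha_h,C_h,h,T,\alpha,\gamma$, while $c_j$ may also depend on $j$. Our majorants are
$$
k(r):=r^{-d}K(r)\,,\qquad\rho_t(x):=k(r_t+|x|)\,,\qquad\Phi_t(x):=\big((r_t+|x|)^{4\eta}\land1\big)\rho_t(x)\,.
$$
By Lemma~\ref{l:rho}, $t\rho_t$ is comparable to $\Upsilon_t$, $\|\rho_t\|_1\leq c/t$ and $\|\Phi_t\|_1\leq ct^{\eta-1}$. We write
$$
f=O_t(M)\qquad\text{if $f\in C^{\infty}(\Rd)$ and}\quad|\nabla^jf|\leq c_jMr_t^{-j}\rho_t\,,\quad j=0,1,2,\ldots
$$

For a bounded Borel function $\KK\colon\Rd\to\R$, of any sign, $\LL^{\KK}$ is the operator \eqref{e:L} with $\KK(z)$ in place of $\kappa(x,z)$. It is linear in $\KK$. We use the norm
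$$
\|\KK\|:=\sup_{z}|\KK(z)|+\sup_{0<r\leq1}\frac{|b_r^{\KK}|}{rh(r)}\,,\qquad\text{where}\quad b_r^{\KK}:=\int_{\Rd}z\,(\ind_{|z|<r}-\ind_{|z|<1})\KK(z)J(z)dz\,.
$$
With $\delta_rf(x;z):=f(x+z)-f(x)-\ind_{|z|<r}\langle z,\nabla f(x)\rangle$ we have
\begin{equation}\label{e:split}
\LL^{\KK}f(x)=\int_{\Rd}\delta_rf(x;z)\KK(z)J(z)dz+\langle b_r^{\KK},\nabla f(x)\rangle\,,\qquad r>0\,.
\end{equation}
The three quantities to be estimated are collected in
$$
\NN_tf(x):=r_t|\nabla f(x)|+t\sup_{\|\KK\|\leq1}|\LL^{\KK}f(x)|+t\,r_t^{1-\alpha}\int_{\Rd}|\delta_1f(x;z)|J(z)dz\,.
$$
On functions of $(x,y)$ the operations $\nabla$, $\LL^{\kappa}$ and $\NN_t$ always act in $x$.

\section{The operator $\LL^{\KK}$ and its heat kernel}\label{s:levy}

The first lemma contains every estimate of the operator that we need. It concerns functions that are H\"older continuous at the scale $r_t$ and smooth at a smaller scale $r_{\tau}$. The point is that the resulting bound is integrable in $\tau$.

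\begin{lemma}\label{l:key}
Let $0<\tau\leq t\leq T$. Suppose that $f\in C^2(\Rd)$, $|f|\leq M\rho_t$ and
\begin{equation}\label{e:hyp}
|\nabla^jf(x+v)-\nabla^jf(x)|\leq Mr_{\tau}^{-j}(|v|/r_t)^{\gamma}\rho_t(x)\,,\qquad x\in\Rd,\ |v|\leq r_t,\ j=0,1,2\,.
\end{equation}
Then $\NN_tf\leq cM(\tau/t)^{\eta-1}\rho_t$.
\end{lemma}

\begin{proof}
Let $M=1$, $r=r_{\tau}$ and $\lambda=r_{\tau}/r_t\leq1$. By \eqref{e:rt},
\begin{equation}\label{e:lambda}
\lambda^{\gamma}\leq\lambda^{\alpha+\gamma-1}\leq(\tau/t)^{\eta}\,,\qquad\lambda^{-\alpha}\leq ct/\tau\,.
\end{equation}
We apply the identity
$$
r\,\partial_iF(x)=F(x+re_i)-F(x)-\int_0^r\big(\partial_iF(x+ue_i)-\partial_iF(x)\big)du
$$
to $F=f$ and to $F=\nabla f$. By \eqref{e:hyp},
\begin{equation}\label{e:interp}
|\nabla^jf|\leq c\,r^{-j}\lambda^{\gamma}\rho_t\,,\qquad j=1,2\,.
\end{equation}
In particular $r_t|\nabla f|\leq c\lambda^{\alpha+\gamma-1}\lambda^{-\alpha}\rho_t\leq c(\tau/t)^{\eta-1}\rho_t$.

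For $|z|<r$, \eqref{e:interp} and \eqref{e:shift} give $|\delta_rf(x;z)|\leq c\lambda^{\gamma}(|z|/r)^2\rho_t(x)$. For $|z|\geq r$ the assumptions give
$$
|\delta_rf(x;z)|\leq\big((|z|/r_t)^{\gamma}\land1\big)\rho_t(x)+\ind_{|z|>r_t}\,\rho_t(x+z)\,.
$$
By \eqref{e:rho}, $J\leq c\rho_{\tau}$ on $\{|z|\geq r\}$ and $J\leq c\rho_t$ on $\{|z|\geq r_t\}$. Using \eqref{e:moment}, and then $K(r)\leq h(r)=1/\tau$, \eqref{e:lambda} and \eqref{e:rhorho}, we get
$$
\int_{\Rd}|\delta_rf(x;z)|J(z)dz\leq c\big(\lambda^{\gamma}K(r)+\tau^{-1}(\tau/t)^{\eta}\big)\rho_t(x)+c\,\rho_t*\rho_t(x)\leq c\,\tau^{-1}(\tau/t)^{\eta}\rho_t(x)\,.
$$
Finally, by \eqref{e:b} and \eqref{e:interp},
$$
|\langle b_r^{\KK},\nabla f(x)\rangle|\leq c\|\KK\|\frac{\lambda^{\gamma}}{\tau}\rho_t(x)\,,\qquad
\int_{\Rd}|\delta_1f-\delta_rf|(x;z)J(z)dz\leq c\,r_t^{\alpha-1}\frac{\lambda^{\alpha+\gamma-1}}{\tau}\rho_t(x)\,.
$$
The claim follows from \eqref{e:split}, \eqref{e:lambda} and $r_t\leq R$.
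\end{proof}

If $f=O_t(M)$, then the lemma applies with $\tau=t$ and $cM$ in place of $M$, by the mean value theorem and \eqref{e:shift}. It applies in the same way to the derivatives of $f$, and $\LL^{\KK}$ commutes with differentiation. Hence
\begin{equation}\label{e:rule}
f=O_t(M)\quad\Longrightarrow\quad\NN_tf\leq cM\rho_t\quad\text{and}\quad\LL^{\KK}f=O_t(M\|\KK\|/t)\,.
\end{equation}

Call $\KK$ \emph{admissible} if $\KK\geq\kappa_0$ and $\|\KK\|\leq\kappa_1+\kappa_3$. Admissible functions form a convex set. For bounded $\KK$ let
$$
\psi^{\KK}(\xi):=\int_{\Rd}\big(1-e^{i\langle\xi,z\rangle}+i\langle\xi,z\rangle\ind_{|z|<1}\big)\KK(z)J(z)dz\,.
$$
Then $|\psi^{\KK}(\xi)|\leq c(1+|\xi|^2)\sup|\KK|$, and $\LL^{\KK}$ is the Fourier multiplier with symbol $-\psi^{\KK}$. For admissible $\KK$ we define the heat kernel
\begin{equation}\label{e:g}
g_t^{\KK}(x):=(2\pi)^{-d}\int_{\Rd}e^{i\langle\xi,x\rangle-t\psi^{\KK}(\xi)}d\xi\,.
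\end{equation}

\begin{proposition}\label{p:levy}
If $\KK$ and $\KK'$ are admissible, then
$$
g_t^{\KK}=O_t(t)\,,\qquad g_t^{\KK}-g_t^{\KK'}=O_t(t\|\KK-\KK'\|)\,.
$$
Moreover, $\partial_tg_t^{\KK}=\LL^{\KK}g_t^{\KK}$, $\int g_t^{\KK}=1$, and each $\nabla^jg_t^{\KK}(x)$ is continuous in $(t,x,\KK)$.
\end{proposition}

\begin{proof}
Let $r=r_t$ and $\mu(z):=t\,\KK(-z)J(-z)\ind_{|z|\geq r}$. Then $t\psi^{\KK}(\xi)=\Psi(r\xi)+\|\mu\|_1-\hat\mu(\xi)$, where $\hat\mu(\xi)=\int e^{-i\langle\xi,z\rangle}\mu(z)dz$ and
$$
\Psi(\xi):=t\int_{|z|<r}\big(1-e^{i\langle\xi,z/r\rangle}+i\langle\xi,z/r\rangle\big)\KK(z)J(z)dz-i\langle\xi,tb_r^{\KK}/r\rangle\,.
$$
We have $tK(r)\leq1$, and $|tb_r^{\KK}/r|\leq c$ by \eqref{e:b}. Hence $|\nabla^j\Psi(\xi)|\leq c_j(1+|\xi|)$ for $j\geq1$. Next, $\operatorname{Re}\Psi\geq0$, and for $|\xi|\geq1$ rotational invariance and \eqref{e:hK} give
$$
\operatorname{Re}\Psi(\xi)\geq ct\int_{|z|<r/|\xi|}\langle\xi,z/r\rangle^2\nu(|z|)dz=\frac{ct}{d}K(r/|\xi|)\geq c|\xi|^{\alpha}\,.
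$$
Since $t\operatorname{Re}\psi^{\KK}(\xi)\geq\operatorname{Re}\Psi(r\xi)$, the integral \eqref{e:g} converges, and we may pass limits, derivatives and the operators $\LL^{\KK}$ under it. This proves the equation and the continuity.

The bounds on $\Psi$ also show that every Schwartz seminorm of $e^{-\Psi}$ is bounded uniformly in $t$ and $\KK$. So the function $S$ with $\hat S(\xi)=e^{-\Psi(r\xi)}$ satisfies $|\nabla^jS(x)|\leq c_jr^{-d-j}(1+|x|/r)^{-d-2}$. By \eqref{e:rho}, $S=O_t(t)$ and $0\leq\mu\leq ct\rho_t$. Now
$$
g_t^{\KK}=e^{-\|\mu\|_1}\sum_{n=0}^{\infty}\frac{S*\mu^{*n}}{n!}\,,
$$
and $|\nabla^jS*\mu^{*n}|\leq c_jc^nr^{-j}t\rho_t$ by \eqref{e:rhorho}. Thus $g_t^{\KK}=O_t(t)$, and $\int g_t^{\KK}=e^{-t\psi^{\KK}(0)}=1$. Lastly, differentiating \eqref{e:g} along the segment from $\KK'$ to $\KK$ we get
$$
g_t^{\KK}-g_t^{\KK'}=t\int_0^1\LL^{\KK-\KK'}g_t^{u\KK+(1-u)\KK'}\,du\,,
$$
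which is $O_t(t\|\KK-\KK'\|)$ by \eqref{e:rule}.
\end{proof}

\section{The heat kernel of $\LL^{\KK_w}$ and the error term}\label{s:frozen}

Let $\KK_w(z):=\kappa(w,z)$ and $g_t^w:=g_t^{\KK_w}$. By \eqref{a:kappa}, \eqref{a:drift} and \eqref{a:driftH} each $\KK_w$ is admissible and
\begin{equation}\label{e:Kw}
\|\KK_w-\KK_{w'}\|\leq c(|w-w'|\land1)^{\beta}\,.
\end{equation}
Proposition~\ref{p:levy} therefore gives
\begin{equation}\label{e:gw}
g_t^w=O_t(t)\,,\qquad g_t^w-g_t^{w'}=O_t\big(t(|w-w'|\land1)^{\beta}\big)\,.
\end{equation}
The parametrix and its error are
$$
p_0(t,x,y):=g_t^y(x-y)\,,\qquad q_0(t,x,y):=\big(\LL^{\KK_x-\KK_y}g_t^y\big)(x-y)\,.
$$
By Proposition~\ref{p:levy} and \eqref{e:rule},
\begin{equation}\label{e:p0}
\partial_tp_0=\LL^{\kappa}p_0-q_0\,,\qquad\big(|p_0|+t|\partial_tp_0|+\NN_tp_0\big)(t,x,y)\leq ct\rho_t(x-y)\,.
\end{equation}
The functions $p_0$ and $\nabla p_0$ are jointly continuous. So are $\LL^{\kappa}p_0$ and $q_0$, because for $t$ away from zero their integrands are dominated by a multiple of $(1\land|z|^2)J(z)$.

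\begin{lemma}\label{l:q0}
Let $m_t(v):=(|v|/r_t)^{\gamma}(1+|v|/r_t)^{d+3}$. For all $x,y,v\in\Rd$,
\begin{align}
|q_0(t,x,y)|&\leq c\,\Phi_t(x-y)\,,\label{e:q0a}\\
|q_0(t,x+v,y+v)-q_0(t,x,y)|&\leq c\,|v|^{\gamma}\,\Phi_t(x-y)\,,\label{e:q0b}\\
|q_0(t,x+v,y)-q_0(t,x,y)|&\leq c\,m_t(v)\,\Phi_t(x-y)\,.\label{e:q0c}
\end{align}
\end{lemma}

\begin{proof}
Put $\zeta=x-y$. We use \eqref{e:rule}, \eqref{e:Kw} and \eqref{e:gw} throughout. First, $|q_0(t,x,y)|\leq c(|\zeta|\land1)^{\beta}\rho_t(\zeta)$. This gives \eqref{e:q0a}, and the same bound holds for the difference in \eqref{e:q0b}. That difference equals
$$
\big(\LL^{\KK_{x+v}-\KK_x}-\LL^{\KK_{y+v}-\KK_y}\big)g_t^{y+v}(\zeta)+\LL^{\KK_x-\KK_y}\big(g_t^{y+v}-g_t^y\big)(\zeta)\,,
$$
so it is also bounded by $c|v|^{\beta}\rho_t(\zeta)$. A geometric mean of the two bounds is $c|v|^{\gamma}(|\zeta|\land1)^{\beta-\gamma}\rho_t(\zeta)$, and \eqref{e:q0b} follows. The difference in \eqref{e:q0c} equals
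$$
\LL^{\KK_{x+v}-\KK_x}g_t^y(\zeta+v)+\big[\LL^{\KK_x-\KK_y}g_t^y(\zeta+v)-\LL^{\KK_x-\KK_y}g_t^y(\zeta)\big]\,.
$$
Let $u=|v|/r_t$. By the mean value theorem and \eqref{e:shift}, its modulus is at most
$$
c\big[u^{\beta}r_t^{\beta}+u(|\zeta|\land1)^{\beta}\big](1+u)^{d+2}\rho_t(\zeta)\,.
$$
Since $u^{\beta}\vee u\leq u^{\gamma}(1+u)$ and $r_t\leq R$, we obtain \eqref{e:q0c}.
\end{proof}

\begin{lemma}\label{l:id}
If $f$ is bounded and $\gamma$-H\"older continuous, then $\int_{\Rd}p_0(t,x,z)f(z)dz\to f(x)$ as $t\to0^+$, uniformly in $x$.
\end{lemma}

\begin{proof}
The difference equals $\int[g_t^z(x-z)f(z)-g_t^x(x-z)f(x)]dz$. By \eqref{e:gw} the integrand is bounded by a multiple of $t\Phi_t(x-z)$, and $t\|\Phi_t\|_1\leq ct^{\eta}$.
\end{proof}

\section{Levi's construction}\label{s:levi}

\subsection{The series $q(t,x,y)$}

We define $q:=\sum_{n\geq0}q_n$, where for $n\geq1$
\begin{equation}\label{e:qn}
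\begin{aligned}
q_n(t,x,y)&:=\int_0^t\int_{\Rd}q_0(t-s,x,z)q_{n-1}(s,z,y)\,dzds\\
&\phantom{:}=\int_{\Delta_n(t)}\int_{(\Rd)^n}\prod_{i=0}^nq_0(t_i,x_i,x_{i+1})\,dx_1\ldots dx_n\,dt_1\ldots dt_n\,.
\end{aligned}
\end{equation}
Here $x_0=x$, $x_{n+1}=y$, and $\Delta_n(t)$ is the simplex of positive $t_0,\ldots,t_n$ with sum $t$.

\begin{theorem}\label{t:q}
The series converges to a jointly continuous function, and
\begin{equation}\label{e:volterra}
q(t,x,y)=q_0(t,x,y)+\int_0^t\int_{\Rd}q_0(t-s,x,z)q(s,z,y)\,dzds\,.
\end{equation}
There are functions $E_t$ with $0\leq E_t\leq c\rho_t$ and $\|E_t\|_1\leq ct^{\eta-1}$ such that for all $x,y,v\in\Rd$,
\begin{align}
|q(t,x,y)|&\leq E_t(x-y)\,,\label{e:qa}\\
|q(t,x+v,y+v)-q(t,x,y)|&\leq|v|^{\gamma}E_t(x-y)\,,\label{e:qb}\\
|q(t,x+v,y)-q(t,x,y)|&\leq m_t(v)E_t(x-y)\,.\label{e:qc}
\end{align}
\end{theorem}

\begin{proof}
Let $\Phi^{(0)}_t:=\Phi_t$ and $\Phi_t^{(n)}:=\int_{\Delta_n(t)}\Phi_{t_0}*\cdots*\Phi_{t_n}\,dt_1\ldots dt_n$. We claim that \eqref{e:qa}--\eqref{e:qc} hold for $q_n$ with $C^{n+1}\Phi_t^{(n)}$ in place of $E_t$, where $C$ is independent of $n$. For \eqref{e:qa} this is immediate from \eqref{e:q0a}.

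For \eqref{e:qc} fix $t_0,\ldots,t_n$ and pick $j$ with $t_j\geq t/(n+1)$. In the inner integral of \eqref{e:qn}, written for $q_n(t,x+v,y)$, translate $x_1,\ldots,x_j$ by $v$. With $x_0=x$, the integrand becomes
$$
\prod_{i<j}q_0(t_i,x_i+v,x_{i+1}+v)\cdot q_0(t_j,x_j+v,x_{j+1})\cdot\prod_{i>j}q_0(t_i,x_i,x_{i+1})\,.
$$
We reach this product from the one with $v=0$ by changing one factor at a time, in the order $i=0,\ldots,j$. At each step all the other factors are bounded by $c\Phi_{t_i}(x_i-x_{i+1})$, whether they have been shifted or not. By \eqref{e:q0b} and \eqref{e:q0c} the two products differ by at most
$$
c^{n+1}\big(j|v|^{\gamma}+m_{t_j}(v)\big)\prod_{i=0}^n\Phi_{t_i}(x_i-x_{i+1})\,.
$$
Now $|v|^{\gamma}\leq R\,m_t(v)$, and $m_{t_j}(v)\leq(r_t/r_{t_j})^{d+4}m_t(v)\leq c(n+1)^{(d+4)/\alpha}m_t(v)$ by \eqref{e:rt}. Integration proves the claim for \eqref{e:qc}. For \eqref{e:qb} we translate all of $x_1,\ldots,x_n$ and use \eqref{e:q0b} for every factor.

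Put $E_t:=\sum_{n\geq0}C^{n+1}\Phi_t^{(n)}$. From $\|\Phi_t\|_1\leq ct^{\eta-1}$, Dirichlet's integral and, for the second bound, Lemma~\ref{l:conv}, we get
$$
\|\Phi_t^{(n)}\|_1\leq\frac{c^{n+1}t^{(n+1)\eta-1}}{\Gamma((n+1)\eta)}\,,\qquad
\Phi_t^{(n)}\leq\frac{c^{n+1}t^{n\eta}}{\Gamma(n\eta+1)}\,\rho_t\,.
$$
This gives the bounds on $E_t$, and shows that $\sum q_n$ converges uniformly for $t$ away from zero. By Lemma~\ref{l:conv} again,
\begin{equation}\label{e:PhiE}
\Phi_{t-s}*E_s\leq c\big((t-s)^{\eta-1}+s^{\eta-1}\big)\rho_t\,,\qquad0<s<t\,,
\end{equation}
so we may sum \eqref{e:qn} over $n$ and obtain \eqref{e:volterra}.

It remains to check that each $q_n$ is continuous. If $q_{n-1}$ is, then $\int q_0(\tau,x,z)q_{n-1}(s,z,y)dz$ is continuous in $(\tau,s,x,y)$. Indeed, for $\tau,s\geq a>0$ and bounded $x$ the integrand is dominated by a multiple of $\rho_a(z)$, see \eqref{e:shift}. We then substitute $s=ut$ in the first line of \eqref{e:qn} and use \eqref{e:PhiE} and dominated convergence.
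\end{proof}

\subsection{The remainder $\phi(t,x,y)$}

Let
$$
\phi_{\tau,s}(x,y):=\int_{\Rd}p_0(\tau,x,z)q(s,z,y)\,dz\,,\qquad\phi(t,x,y):=\int_0^t\phi_{t-s,s}(x,y)\,ds\,.
$$
For $\tau,s$ away from zero there is no singularity: $q(s,\cdot,\cdot)$ is bounded, and \eqref{e:gw} and \eqref{e:p0} provide the same domination as above. Hence $\nabla^j$, $\partial_{\tau}$ and $\LL^{\kappa}$ may be applied to $\phi_{\tau,s}$ under the integral sign, and the results are continuous in $(\tau,s,x,y)$. In particular,
\begin{equation}\label{e:dtau}
\partial_{\tau}\phi_{\tau,s}(x,y)=\LL^{\kappa}\phi_{\tau,s}(x,y)-\int_{\Rd}q_0(\tau,x,z)q(s,z,y)\,dz\,.
\end{equation}

\begin{lemma}\label{l:phi}
If $\tau,s>0$ and $t=\tau+s\leq T$, then
$$
\big(|\phi_{\tau,s}|+\NN_t\phi_{\tau,s}\big)(x,y)\leq c\,(\tau/t)^{\eta-1}(s/t)^{\eta-1}\rho_t(x-y)\,.
$$
\end{lemma}

\begin{proof}
Let $M=(s/t)^{\eta-1}$. By Lemma~\ref{l:conv},
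\begin{equation}\label{e:rhoE}
\tau\rho_{\tau}*E_s\leq c(1+\tau s^{\eta-1})\rho_t\leq cM\rho_t\,.
\end{equation}
Together with \eqref{e:gw} and \eqref{e:qa} this gives
\begin{equation}\label{e:phij}
|\nabla^j\phi_{\tau,s}(x,y)|\leq cMr_{\tau}^{-j}\rho_t(x-y)\,,\qquad j=0,1,2,3\,.
\end{equation}
By Lemma~\ref{l:key} it suffices to verify \eqref{e:hyp} for $f=\phi_{\tau,s}(\cdot+y,y)$, with $cM$ in place of $M$. Let $|v|\leq r_t$ and $j\leq2$.

If $\tau\geq t/2$, then $r_t\leq cr_{\tau}$, and \eqref{e:hyp} follows from \eqref{e:phij}, \eqref{e:shift} and the mean value theorem.

If $s\geq t/2$, then $r_t\leq cr_s$, so $m_s(v)+|v|^{\gamma}\leq c(|v|/r_t)^{\gamma}$. Translating $z$ by $v$ we write
\begin{align*}
\nabla^j\phi_{\tau,s}(x+v,y)-\nabla^j\phi_{\tau,s}(x,y)
&=\int_{\Rd}\nabla^jg_{\tau}^{z+v}(x-z)\big[q(s,z+v,y)-q(s,z,y)\big]dz\\
&\quad+\int_{\Rd}\nabla^j\big(g_{\tau}^{z+v}-g_{\tau}^z\big)(x-z)\,q(s,z,y)\,dz\,.
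\end{align*}
By \eqref{e:gw}, \eqref{e:qa} and \eqref{e:qc}, the modulus of this is at most $c(m_s(v)+|v|^{\gamma})r_{\tau}^{-j}(\tau\rho_{\tau}*E_s)(x-y)$. Now \eqref{e:rhoE} gives \eqref{e:hyp}.
\end{proof}

\begin{proposition}\label{p:phi}
The functions $\phi$, $\nabla\phi$ and $\LL^{\kappa}\phi$ are well defined and jointly continuous, and
$$
\big(|\phi|+\NN_t\phi\big)(t,x,y)\leq ct\rho_t(x-y)\,,\qquad\partial_t\phi=\LL^{\kappa}\phi+q_0\,.
$$
\end{proposition}

\begin{proof}
The bound in Lemma~\ref{l:phi} is integrable over $s\in(0,t)$, even with $\rho_t(x-y)$ replaced by its maximum $\rho_t(0)$. Dominated convergence and Fubini's theorem thus let us apply $\nabla$ and $\LL^{\KK}$ under the integral defining $\phi$, and give the estimate. Continuity follows after the substitution $s=ut$.

Fix $x,y$ and omit them from the notation. Let $D(\tau,s)$ denote \eqref{e:dtau}, and let $0<a<b\leq T$. By Lemma~\ref{l:phi} and \eqref{e:PhiE}, $D(t-s,s)$ is integrable on $\{a<t<b,\ 0<s<t\}$. Integrating first in $s$ and using \eqref{e:volterra}, we find that its integral is
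$$
\int_a^b\big(\LL^{\kappa}\phi(t)-q(t)+q_0(t)\big)dt\,.
$$
On the other hand, $q(s,\cdot,y)$ is bounded and $\gamma$-H\"older continuous by \eqref{e:qa} and \eqref{e:qc}. By Lemma~\ref{l:id}, $\phi_{\tau,s}\to q(s)$ as $\tau\to0^+$. Integrating first in $t$ we therefore get
$$
\int_0^a\big(\phi_{b-s,s}-\phi_{a-s,s}\big)ds+\int_a^b\big(\phi_{b-s,s}-q(s)\big)ds=\phi(b)-\phi(a)-\int_a^bq(s)\,ds\,.
$$
Hence $\phi(b)-\phi(a)=\int_a^b(\LL^{\kappa}\phi+q_0)(t)\,dt$, and the integrand is continuous.
\end{proof}

\subsection{The kernel $p^{\kappa}(t,x,y)$}

We set
$$
p^{\kappa}:=p_0+\phi\,.
$$
This formula does not depend on $T$, $\alpha$ or $\gamma$.

\begin{corollary}\label{c:p}
The functions $p^{\kappa}$, $\nabla p^{\kappa}$ and $\LL^{\kappa}p^{\kappa}$ are jointly continuous, $\partial_tp^{\kappa}=\LL^{\kappa}p^{\kappa}$ everywhere, and
\begin{equation}\label{e:p}
\big(|p^{\kappa}|+\NN_tp^{\kappa}\big)(t,x,y)\leq ct\rho_t(x-y)\,.
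\end{equation}
If $f$ is bounded and Lipschitz, then $\int p^{\kappa}(t,x,y)f(y)dy\to f(x)$ as $t\to0^+$, uniformly in $x$.
\end{corollary}

\begin{proof}
Add \eqref{e:p0} and Proposition~\ref{p:phi}. The last assertion follows from Lemma~\ref{l:id}, since $\int|\phi(t,x,y)|dy\leq c\int_0^t(t-s)\|\rho_{t-s}\|_1\|E_s\|_1\,ds\leq ct^{\eta}$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{A maximum principle}

By a \emph{bounded solution} we mean a bounded continuous function $u$ on $[0,T]\times\Rd$ such that $\partial_tu=\LL^{\kappa,0^+}u$ on $(0,T]\times\Rd$.

\begin{lemma}\label{l:max}
Every bounded solution satisfies $\sup u\leq\sup u(0,\cdot)$. Consequently, a bounded solution is determined by $u(0,\cdot)$.
\end{lemma}

\begin{proof}
Otherwise $M:=\sup_{t,x}(u(t,x)-at)>M_0:=\sup u(0,\cdot)$ for some $a>0$. Fix $\chi\in C_c^{\infty}(\Rd)$ with $0\leq\chi\leq1=\chi(0)$. For $0<\sigma<M-M_0$ choose $(t',x')$ with $u(t',x')-at'>M-\sigma$, and let
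$$
w(t,x):=u(t,x)-at+\sigma\chi(x-x')\,.
$$
Then $w(t',x')>M$, whereas $w\leq M$ for $t=0$ and outside a compact set. So $w$ attains its maximum at a point with $t>0$. At that point $\partial_tw\geq0$ and $\nabla w=0$, hence $\LL^{\kappa,\varepsilon}w\leq0$ for every $\varepsilon$. Therefore, at that point,
$$
a\leq\partial_tu=\LL^{\kappa,0^+}u\leq-\sigma\LL^{\kappa}[\chi(\cdot-x')]\leq c\,\sigma\big(1+\|\nabla^2\chi\|_{\infty}\big)\,.
$$
This is false for small $\sigma$.
\end{proof}

\begin{lemma}\label{l:sol}
Suppose either that $p$ has the properties {\rm(i)--(iv)} and $f\in C_c^{\infty}(\Rd)$, or that $p=p^{\kappa}$ and $f$ is bounded and Lipschitz. Then $u(t,x):=\int p(t,x,y)f(y)dy$, with $u(0,\cdot):=f$, is a bounded solution.
\end{lemma}

\begin{proof}
In the first case $u$ is continuous by (ii). It is bounded for small $t$ by (ii), and for the remaining $t$ by (iii). By (iv), $\nabla u=\int\nabla p\,f\,dy$. Since $J$ is integrable on $\{|z|>\varepsilon\}$, the first bound in (iii), (iv) and Fubini's theorem give $\LL^{\kappa,\varepsilon}u=\int\LL^{\kappa,\varepsilon}p\,f\,dy$. By (iii) and (i), $\LL^{\kappa,\varepsilon}p$ and $\partial_tp$ are uniformly bounded for $t>t_0$ and $y\neq x$. Dominated convergence yields
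$$
\LL^{\kappa,0^+}u=\int_{\Rd}\partial_tp\,f\,dy=\partial_tu\,.
$$
In the second case the same steps are justified by Corollary~\ref{c:p}. Indeed, by \eqref{e:p} and \eqref{e:shift}, for $t\geq t_0$ and bounded $x$ the functions $p^{\kappa}$, $\nabla p^{\kappa}$, $\partial_tp^{\kappa}$ and $\int|\delta_1p^{\kappa}|J\,dz$ are dominated by a multiple of $\rho_{t_0}(y)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:prop}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Corollary~\ref{c:p}, $p^{\kappa}$ satisfies (i), (ii) and (iv). It satisfies (iii) with $f_0=\rho_{t_0}$, because $\rho_t\leq\rho_{t_0}$ for $t\geq t_0$, and \eqref{e:p} gives
$$
|\LL^{\kappa,\varepsilon}p^{\kappa}|\leq\kappa_1t^{-1}r_t^{\alpha-1}\NN_tp^{\kappa}\leq c\,r_{t_0}^{\alpha-1}\rho_{t_0}(0)\,.
$$
If $p$ also satisfies (i)--(iv), then $\int(p-p^{\kappa})(t,x,y)f(y)dy=0$ for all $f\in C_c^{\infty}(\Rd)$, by Lemmas~\ref{l:sol} and~\ref{l:max}. By continuity $p=p^{\kappa}$.
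\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prop}]
Recall that $T$ is arbitrary. Parts (b) and (c) follow from Corollary~\ref{c:p} and \eqref{e:rho}.

For (a) we use Lemmas~\ref{l:sol} and~\ref{l:max} three times. Non-positive $f\in C_c^{\infty}(\Rd)$ give $p^{\kappa}\geq0$. For $f=1$ we compare with the constant solution. For $f=p^{\kappa}(s,\cdot,y)$, which is bounded and Lipschitz, we compare with the bounded solution $p^{\kappa}(t+s,x,y)$.

We turn to (d). Since $(|v|/r_t)\land1\leq R(|v|\land1)/r_t$, the case $|v|>r_t$ follows from (c). For $|v|\leq r_t$ it suffices to bound the two differences by $c(|v|/r_t)^{\theta}t\rho_t(x-y)$. For the first one we use the gradient bound and \eqref{e:shift}. For the second we take $\gamma\geq\theta$. Translating $z$ by $v$ in $\phi_{\tau,s}(x+v,y+v)$ as in Lemma~\ref{l:phi}, and using \eqref{e:gw}, \eqref{e:qa} and \eqref{e:qb}, we get
$$
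|\phi_{\tau,s}(x+v,y+v)-\phi_{\tau,s}(x,y)|\leq c|v|^{\gamma}(\tau\rho_{\tau}*E_s)(x-y)\,.
$$
By \eqref{e:rhoE}, and by \eqref{e:gw} for $p_0$, it follows that $|p^{\kappa}(t,x+v,y+v)-p^{\kappa}(t,x,y)|\leq c|v|^{\gamma}t\rho_t(x-y)$. It remains to move $x+v$ back to $x$, using the gradient bound once more.
\end{proof}

\section{Appendix -- The functions $h$, $K$ and $\rho_t$}\label{s:app}

The functions $r^2h(r)$ and $r^2K(r)$ are non-decreasing, and $0<K\leq h$. Fubini's theorem and a change of variables give
\begin{equation}\label{e:basic}
h(r)=2\int_r^{\infty}K(s)\frac{ds}{s}\,,\qquad k(r)=\int_{|z|<1}|z|^2\nu(r|z|)dz\,.
\end{equation}
So $h$ is continuous and strictly decreasing to $0$. By \eqref{a:scaling}, $h(0^+)=\infty$, and $r_t$ is well defined and increasing. Further, $k$ is non-increasing, so $\rho_t(x)$ is non-increasing in $t$ and $|x|$. Also $\nu\leq ck$. Since $r^{d+2}k(r)$ is non-decreasing,
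\begin{equation}\label{e:doubling}
k(r)\leq\Lambda^{d+2}k(r')\qquad\text{if }\Lambda\geq1\text{ and }0<r'\leq\Lambda r\,.
\end{equation}

\begin{lemma}\label{l:h}
For $0<r\leq R$, $0<\lambda\leq1$ and $0<\tau\leq t\leq T$,
\begin{gather}
h(r)\leq c\lambda^{\alpha}h(\lambda r)\,,\qquad h(r)\leq cK(r)\,,\label{e:hK}\\
(r_{\tau}/r_t)^2\leq\tau/t\leq c\,(r_{\tau}/r_t)^{\alpha}\,,\label{e:rt}\\
|b_r^{\KK}|\leq c\|\KK\|\,rh(r)\,,\qquad\int_{\Rd}|z|\,|\ind_{|z|<r}-\ind_{|z|<1}|\,J(z)dz\leq c\,r^{\alpha}h(r)\,.\label{e:b}
\end{gather}
\end{lemma}

\begin{proof}
For $r\leq1$ the first inequality follows from \eqref{a:scaling}. For $1<r\leq R$ we have $h(r)\leq h(1)\leq C_h\lambda^{\alpha}h(\lambda)\leq C_hR^2\lambda^{\alpha}h(\lambda r)$. Fix $\lambda$ with $C_hR^2\lambda^{\alpha}=1/2$. Then by \eqref{e:basic},
$$
h(r)\leq h(\lambda r)-h(r)\leq2r^2K(r)\int_{\lambda r}^rs^{-3}ds\leq\lambda^{-2}K(r)\,.
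$$
Since $h(r_t)=1/t$, \eqref{e:rt} follows from the monotonicity of $r^2h(r)$ and from \eqref{e:hK}. For $1<r\leq R$ both bounds in \eqref{e:b} hold because $\int_{1\leq|z|<R}|z|J(z)dz\leq c_JRh(1)$ and $h(r)\geq h(R)$. For $r\leq1$ the first one holds by the definition of $\|\KK\|$. As $\nu\leq ck$ and $\alpha<1$, the integral in the second is then at most
\[
c\int_r^1K(s)ds\leq c\,r^{\alpha}h(r)\int_0^1s^{-\alpha}ds\leq c\,r^{\alpha}h(r)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:rho}
For $0<\tau\leq t\leq T$ and $x,v\in\Rd$,
\begin{gather}
c^{-1}\Upsilon_t\leq t\rho_t\leq c\Upsilon_t\,,\qquad\frac{r_t^{-d}}{(1+|x|/r_t)^{d+2}}\leq ct\rho_t(x)\,,\qquad J(x)\ind_{|x|\geq r_t}\leq c\rho_t(x)\,,\label{e:rho}\\
\rho_t(x+v)\leq(1+|v|/r_t)^{d+2}\rho_t(x)\,,\label{e:shift}\\
\int_{\Rd}\Big[\Big(\frac{r_{\tau}+|z|}{r_t}\Big)^{4\eta}\land1\Big]\rho_{\tau}(z)\,dz\leq c\,\tau^{-1}(\tau/t)^{\eta}\,.\label{e:moment}
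\end{gather}
Moreover, $\|\rho_t\|_1\leq c/t$ and $\|\Phi_t\|_1\leq ct^{\eta-1}$.
\end{lemma}

\begin{proof}
By \eqref{e:hK}, $tk(r_t)$ is comparable to $r_t^{-d}$. By \eqref{e:doubling}, $\rho_t(x)$ is comparable to $k(r_t)\land k(|x|)$, and $k(r_t)\leq(1+|x|/r_t)^{d+2}\rho_t(x)$. With $\nu\leq ck$ this gives \eqref{e:rho}. The inequality $r_t+|x|\leq(1+|v|/r_t)(r_t+|x+v|)$ and \eqref{e:doubling} give \eqref{e:shift}.

By \eqref{e:basic}, $\int_{|z|>r_t}k(|z|)dz=c/t$, so $\|\rho_t\|_1\leq cK(r_t)+c/t\leq c/t$. To prove \eqref{e:moment}, let $\sigma=\sqrt{\tau t}$. On $\{|z|\leq r_{\sigma}\}$ the bracket is at most $(2r_{\sigma}/r_t)^{4\eta}\leq2(\tau/t)^{\eta}$ by \eqref{e:rt}, and we use $\|\rho_{\tau}\|_1\leq c/\tau$. The integral over $\{|z|>r_{\sigma}\}$ is at most $c/\sigma=c\tau^{-1}(\tau/t)^{1/2}$. Finally, \eqref{e:moment} with $t=T$ gives the bound on $\|\Phi_{\tau}\|_1$.
\end{proof}

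\begin{lemma}\label{l:conv}
Let $t,t_1,\ldots,t_n\in(0,T]$, $t\leq t_1+\cdots+t_n$ and $0\leq f_i\leq\rho_{t_i}$. Then
$$
f_1*\cdots*f_n\leq c\,n^{(d+2)/\alpha}\rho_t\sum_{j=1}^n\prod_{i\neq j}\|f_i\|_1\,.
$$
In particular,
\begin{equation}\label{e:rhorho}
\rho_t*\rho_t\leq c\,t^{-1}\rho_t\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=z_1+\cdots+z_n$, and let $j$ be the first index that maximizes $r_{t_j}+|z_j|$. Some $t_i$ is at least $t/n$, and some $|z_i|$ is at least $|x|/n$. So $r_t+|x|\leq cn^{1/\alpha}(r_{t_j}+|z_j|)$ by \eqref{e:rt}, and $f_j(z_j)\leq cn^{(d+2)/\alpha}\rho_t(x)$ by \eqref{e:doubling}. We split the convolution integral according to the value of $j$ and integrate in the variables $z_i$, $i\neq j$.
\end{proof}

\end{document}
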